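\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lieg}{\mathfrak{g}}
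\newcommand{\liej}{\mathfrak{j}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ram}{\operatorname{Ram}}

\begin{document}
\title[Kodaira superadditivity for non-K\"ahler families]{Kodaira superadditivity, non-K\"ahler families and non-polarisable variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $f:X\to Y$ be a holomorphic submersion with connected fibres between compact complex manifolds. We prove that $\kappa(X)\leq\kappa(X_y)+\kappa(Y)$ if $Y$ and the fibres are bimeromorphic to K\"ahler manifolds. Nothing is assumed about $X$. The same inequality holds for the logarithmic Kodaira dimensions of log-smooth families. For submersions with Moishezon fibres over a quasi-projective base it is an equality. This extends Campana's additivity theorem, and the recent solution of Popa's conjecture, to morphisms which are neither projective nor K\"ahler. Equality can fail for K\"ahler fibres, and the inequality can fail over a non-K\"ahler base. The variations of Hodge structure which occur need not be polarisable. The new point is that the obstruction is carried by a local system which extends to the whole of $Y$.
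\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All manifolds are complex. A compact manifold is in Fujiki's class $\cC$ if it is bimeromorphic to a compact K\"ahler manifold. A \emph{log-smooth fibration} $f:(\bX,E)\to(\bY,D)$ is a surjective holomorphic map with connected fibres between connected compact manifolds, equipped with reduced simple normal crossing (snc) divisors, such that $f^{-1}(D)\subset E$, and such that $\bX$ and all intersections of components of $E$ are submersive over $\bY\setminus D$. We put $X=\bX\setminus E$, $Y=\bY\setminus D$ and $X_y=\bX_y\setminus E$. Logarithmic Kodaira dimensions are computed on these compactifications: for instance, $\bk(X)=\kappa(\bX,K_{\bX}+E)$.

\begin{theorem}\label{main} Let $f:(\bX,E)\to(\bY,D)$ be a log-smooth fibration. Assume that $\bY$ is K\"ahler and that the fibres of $\bX$ over $Y$ are in class $\cC$. Let $y\in Y$ be very general.

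{\rm 1.} We have $\bk(X)\leq\bk(X_y)+\bk(Y)$. More generally, for any $\QQ$-divisor $\Delta\leq E$,
$$\kappa(\bX,K_{\bX}+\Delta)\leq\kappa(\bX_y,K_{\bX_y}+\Delta|_{\bX_y})+\bk(Y).$$

{\rm 2.} If $\bY$ is projective, $E=f^{-1}(D)$, and the fibres over $Y$ are Moishezon, then $\bk(X)=\kappa(X_y)+\bk(Y)$.
\end{theorem}

The statement of the abstract follows by pulling $f$ back to a K\"ahler modification of $Y$.

\begin{remark} 1. Campana \cite{Ca22} proved the equality for smooth projective morphisms of quasi-projective manifolds whose fibres have semi-ample canonical bundles, or good minimal models. Popa \cite{Po} had conjectured it without this condition on the fibres. After the partial results of \cite{PS} and \cite{Pa}, the conjecture was proved by OpenAI \cite{O2}, \cite{O1} for all log-smooth fibrations with $\bX$ and $\bY$ projective.

2. In Theorem \ref{main}, $\bX$ is an arbitrary compact manifold. Part 1 thus covers twistor families, and bundles whose monodromy fixes no K\"ahler class. Campana's proof uses birational isotriviality over special bases, which fails for twistor families over $\PP^1$. The method of Viehweg and Zuo \cite{VZ1}, \cite{VZ2} uses a flat polarisation, which these families do not have.

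3. Under the hypotheses of part 1 the inequality can be strict (Example \ref{ex1}). It is false if $\bY$ is an arbitrary compact manifold (Example \ref{ex2}). We do not know whether the hypothesis on the fibres can be removed (Question \ref{question}).

4. We use three results from preprints of 2026. Part 1 needs log abundance for the base $(\bY,D)$ only (Theorem \ref{abundance}). Even this is unnecessary if $K_{\bY}+D$ is semi-ample or is not pseudo-effective. Part 2 also needs Theorems \ref{subadd} and \ref{hodgeline}. Theorem \ref{VZ}, Corollary \ref{three} and Proposition \ref{numerical} depend on none of the three.
\end{remark}

{\bf Notation:} Line bundles are written additively. We put $\bK_X=K_{\bX}+E$, $\bK_Y=K_{\bY}+D$, $\bK_{X/Y}=\bK_X-f^*\bK_Y$, and
$$\Omega=\Omega^1_{\bY}(\log D),\qquad \cF_m=f_*\cO(m\bK_{X/Y}).$$
A line bundle $A$ on $\bY$ is \emph{dominated} if there are integers $N\geq1$, $k\geq0$ and an invertible subsheaf $L\subset\Omega^{\otimes k}$ such that $L-NA$ is pseudo-effective.

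\begin{theorem}\label{VZ} Let $f$ be as in Theorem \ref{main}, and let $m,l\geq1$. Any line bundle with a non-zero map to $(\cF_m^{\otimes l})^{\vee\vee}$ is dominated.
\end{theorem}

For projective $\bX$, the next statement is due to Viehweg and Zuo \cite{VZ1}.

\begin{corollary}\label{three} Let $\bX$ be any connected compact manifold with $\kappa(\bX)\geq0$. A fibration $\bX\to\PP^1$ whose smooth fibres are in class $\cC$ has at least three singular fibres.
\end{corollary}

The argument has five steps.

\medskip

1. A line bundle $A$ as in Theorem \ref{VZ} gives a cyclic cover, smooth over a Zariski open set $Y^\circ\subset Y$. The bundle $A$ maps to the top Hodge bundle of the middle cohomology $\mathbb H$ of this cover.

\medskip

2. The variation $\mathbb H$ need not be polarisable. However, a fibre of the cover has a modification with a K\"ahler class made of divisor classes and of a class in $H^2(\bX_y,\RR)$, and the latter group forms a local system on all of $Y$. We deduce that a tensor power of $\mathbb H$ maps to $\mathbb W\otimes\mathbb U$, where $\mathbb W$ is polarised and $\mathbb U$ is a local system on $Y$. This is the main step; see \S\ref{hodge}.

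\medskip

3. The Viehweg--Zuo argument applies to $\mathbb W$, and a Wronskian argument applies to $\mathbb U$. Together they give Theorem \ref{VZ}; see \S\ref{direct}.

\medskip

4. The images of the fibres under a pluricanonical map of $\bX$ depend on at least $\bk(X)-\bk(X_y)$ parameters. Theorem \ref{VZ}, the theorem of Campana--P\u aun and abundance bound this number by $\bk(Y)$; see \S\ref{super}.

\medskip

5. For Moishezon fibres, the opposite inequality follows by adapting the projective proof; see \S\ref{moish}.

\section{Non-polarisable variations of Hodge structure.}\label{hodge}

{\bf Convention:} The flat holomorphic bundles of local systems $\mathbb H,\mathbb W,\mathbb U$ are written $\cH,\cW,\cU$. We use the standard properties of class $\cC$ (\cite{Fuj}, \cite{Var}). It is stable under products and submanifolds, and contains every compact manifold which has a projective morphism to one of its members. Its members have K\"ahler modifications and Hodge decompositions. So the cohomology of a proper submersion with fibres in $\cC$ is a variation of Hodge structure, possibly without polarisation.

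\subsection{The splitting theorem.}

\begin{theorem}\label{split} Let $f:X\to Y$ be a proper submersion onto a connected manifold, whose fibres are $n$-dimensional, in class $\cC$, and possibly disconnected. Let $Y^\circ\subset Y$ be the complement of a proper analytic subset. Let $\pi:Z\to f^{-1}(Y^\circ)$ be a surjective projective morphism such that $h=f\circ\pi$ is a submersion and $\pi$ is generically finite on each component of each fibre $Z_y$. Put $\mathbb H=R^nh_*\CC$.

There exist an integer $r\geq1$, a polarised complex variation of Hodge structure $\mathbb W$ on $Y^\circ$ with $F^{rn+1}\cW=0$, a local system $\mathbb U$ on $Y$, and a morphism of local systems
$$\psi:\mathbb H^{\otimes r}\to\mathbb W\otimes\mathbb U|_{Y^\circ}$$
with the following properties.

{\rm 1.} $\psi(F^p\cH^{\otimes r})\subset F^p\cW\otimes\cU$ for every $p$.

{\rm 2.} $\psi(v^{\otimes r})\neq0$ for every non-zero $v\in H^{n,0}(Z_y)$.

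{\rm 3.} A loop with quasi-unipotent monodromy on $\mathbb H$ has quasi-unipotent monodromy on $\mathbb W$ and on $\mathbb U$.
\end{theorem}

The proof fills the rest of this section. Its model is Deligne's isotypic decomposition of a polarised variation \cite{De2}. We decompose under a suitable normal subgroup instead of the monodromy group.

\subsection{The generic Hodge group.}

Let $\widetilde Y$ be the universal cover of $Y^\circ$ and $\Gamma=\pi_1(Y^\circ)$. Let $\Gamma_0$ be the kernel of the surjection $\Gamma\to\pi_1(Y)$. Over $\widetilde Y$ the spaces
$$H=H^n(Z_y,\QQ),\qquad H'=H^2(X_y,\QQ)$$
are constant. The group $\Gamma$ acts on both, and $\Gamma_0$ acts trivially on $H'$.

For $y\in\widetilde Y$, let $c_y:U(1)\to GL(H_\RR)\times GL(H'_\RR)$ be the action by $z^{p-q}$ on classes of type $(p,q)$, and let $\xi_y$ be its generator, which acts by $i(p-q)$. These are real analytic in $y$, and $\xi_{\gamma y}=\gamma\xi_y\gamma^{-1}$ for $\gamma\in\Gamma$.

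Let $G\subset GL(H)\times GL(H')$ be the smallest algebraic subgroup defined over $\QQ$ through which all the $c_y$ factor. It is normalised by $\Gamma$ and preserves the intersection form of $H$. A continuous family of homomorphisms from a compact group stays in one conjugacy class (cf.\ \cite{De1}, 1.1.12), so the $\xi_y$ are conjugate under $G(\RR)^0$.

There are countably many proper $\QQ$-subgroups of $G$. For each, the points $y$ such that $c_y$ factors through it form a proper real analytic subset. We fix a point $o$ outside all these subsets. Then $G$ is the smallest $\QQ$-group through which $c_o$ factors. Put $C=c_o(i)$.

Let $\lieg$ be the Lie algebra of $G(\RR)$, and let $\liej\subset\lieg$ be the ideal of elements which act by zero on $H'_\RR$.

\begin{lemma}\label{pol} The real Hodge structure $(H_\RR,c_o)$ has a polarisation invariant under $\liej$.
\end{lemma}

\begin{proof} Let $X'\to X_o$ be a K\"ahler modification. The space $H^2(X',\RR)$ is spanned by $H'$ and by the classes of the exceptional divisors. Let $Z'$ be a resolution, projective over $X'$, of the main components of $Z_o\times_{X_o}X'$. Adding a small relatively ample class to the pull-back of a K\"ahler class of $X'$, we get a K\"ahler class $\omega$ on $Z'$. It lies in the real span of $H'$ and of the rational $(1,1)$-classes.

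Let $G'$ be the smallest $\QQ$-group containing the circle which defines the Hodge structure of $H^*(Z',\QQ)$. It acts by ring automorphisms, fixes the rational $(p,p)$-classes, and preserves the rational sub-Hodge structures. Among these are $H$ and $H'$, and the choice of $o$ shows that $G'$ maps onto $G$. An element of $\liej$ therefore lifts to a derivation of $H^*(Z',\RR)$ which kills $\omega$ and the top degree cohomology. This derivation preserves the Lefschetz decomposition and the Hodge--Riemann polarisation attached to $\omega$. We restrict this polarisation to $H_\RR$.
\end{proof}

For the resulting Hodge metric, the adjoint of $\eta\in\liej$ is
\begin{equation}\label{adj}
\eta^*=-C\eta C^{-1}\in\liej.
\end{equation}
Since $\liej$ acts faithfully on $H_\RR$, the invariant form $\tr_H(\eta\eta')$ is non-degenerate on $\liej$. Let $\lien$ be the orthogonal of $\liej$ in $\lieg$. Then
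$$\lieg=\liej\oplus\lien$$
is a sum of two commuting ideals, both stable under $\Gamma$. Write $\xi_y=\xi'_y+\xi''_y$ accordingly.

Let $J$ be the connected Lie subgroup with Lie algebra $\liej$. The $\xi'_y$ are conjugate under $J$. Let $\Pi$ be the group generated by $J$ and the image of $\Gamma_0$. It is normalised by $\Gamma$. Let $R$ be the centraliser of $\xi_o$ in $\Pi$.

\begin{lemma}\label{JR} The group $\Pi$ centralises $\lien$, and $\Pi=JR$.
\end{lemma}

\begin{proof} The group $\Pi$ normalises $\lien$ and acts trivially on $H'_\RR$, on which $\lien$ acts faithfully. This gives the first claim. For $\gamma\in\Gamma_0$, choose $g\in J$ such that $\xi'_{\gamma o}=g\xi'_og^{-1}$. Then $g^{-1}\gamma$ centralises $\xi'_o$, and it centralises $\xi''_o$ by the first claim. So it lies in $R$.
\end{proof}

\subsection{The polarised factor.}

Let $T\subset H_\CC$ be the $\lieg$-submodule generated by $H_o^{0,n}$. It contains every $H_y^{0,n}$, because the $\xi_y$ are conjugate. Hence it is stable under $\Gamma$. Put
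$$V=H_\CC/T^\perp\simeq T^\vee,$$
the orthogonal being taken for the intersection form. The space $V$ inherits the actions of $\lieg$ and $\Gamma$, and the Hodge decompositions. Each $H^{n,0}_y$ injects into $V$, since $\int v\wedge\overline v\neq0$ for a non-zero holomorphic $n$-form $v$.

\begin{lemma}\label{unitary} There is a Hermitian inner product on $V$ which is invariant under $R$ and for which \eqref{adj} holds. In particular, $V$ is a semisimple $\Pi$-module.
\end{lemma}

\begin{proof} The group $R$ commutes with $C$. It thus preserves the definite form $-\tr_H(\eta C\eta C^{-1})$ on $\liej$. It is trivial on $\lien$, so its orbits in $\lieg$ are bounded. It also preserves $H_o^{0,n}$, on which the intersection form gives a definite Hermitian form. Now $T$ is spanned by vectors $\eta_1\cdots\eta_kv$ with $\eta_i\in\lieg$ and $v\in H_o^{0,n}$, and these have bounded $R$-orbits. Hence $R$ acts on $T$, and on $V$, through a bounded group.

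Let $J_c$ be the connected group with Lie algebra $\{\eta\in\liej_\CC: C\overline\eta C^{-1}=\eta\}$. It is bounded by \eqref{adj}, and it is normalised by $R$. So $J_cR$ acts on $V$ through a bounded group, and any inner product invariant under it has the two properties. By Lemma \ref{JR}, the orthogonal complement of a $\Pi$-submodule is a $\Pi$-submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}] Write $V=\bigoplus_\lambda W_\lambda\otimes U_\lambda$, where the $W_\lambda$ are the distinct simple $\Pi$-modules which occur and the $U_\lambda$ are the multiplicity spaces. The algebra $\liej$ acts on the first factors. By Lemma \ref{JR}, $\lien$ acts on the second ones.

$\bullet$ \emph{Hodge filtrations.} The element $\xi'_o$ commutes with $C$, so it is skew-Hermitian by \eqref{adj}. Thus $\xi'_y$ and $\xi''_y$ are semisimple on $W_\lambda$ and $U_\lambda$, with eigenvalues independent of $y$. We number their eigenspaces so that
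$$(W_\lambda\otimes U_\lambda)_y^{p,n-p}=\bigoplus_{a+b=p}W^a_{\lambda,y}\otimes U^b_{\lambda,y},$$
and so that the largest $b$ which occurs is $0$. Put $F_y^pW_\lambda=\bigoplus_{a\geq p}W^a_{\lambda,y}$. Then $F_y^{n+1}W_\lambda=0$, and
\begin{equation}\label{filt}
F^p_y(W_\lambda\otimes U_\lambda)\subset F^p_yW_\lambda\otimes U_\lambda.
\end{equation}
Moreover $F^p_yW_\lambda$ is spanned by the contractions of the left-hand side with the constant linear forms on $U_\lambda$. It therefore varies holomorphically and satisfies Griffiths transversality.

$\bullet$ \emph{Polarisations.} Embed $W_\lambda$ in $V$ and restrict the inner product of Lemma \ref{unitary}. The spaces $W^a_{\lambda,o}$ are mutually orthogonal. Let $\varepsilon$ act by $(-1)^a$ on $W^a_{\lambda,o}$, and put $q_\lambda(v,w)=\langle\varepsilon v,w\rangle$. The operator $\varepsilon$ is a scalar multiple of $\exp(\frac\pi2\xi'_o)$. So it commutes with $R$, and $\varepsilon\eta\varepsilon^{-1}=-\eta^*$ for $\eta\in\liej$. Hence the Hermitian form $q_\lambda$ is invariant under $\Pi$. It polarises the decomposition of $W_\lambda$ at $o$, and so at every $y$, because the $\xi'_y$ are conjugate under $J$.

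$\bullet$ \emph{Monodromy.} An element $\gamma\in\Gamma$ normalises $\Pi$. By Schur's lemma it maps $W_\lambda\otimes U_\lambda$ onto some $W_\mu\otimes U_\mu$ by a tensor product $\alpha\otimes\beta$, where $\alpha g=(\gamma g\gamma^{-1})\alpha$ for $g\in\Pi$. The pair $(\alpha,\beta)$ is unique up to $(t\alpha,t^{-1}\beta)$ with $t\in\CC^*$. The map $\alpha$ sends $W^a_{\lambda,y}$ to $W^a_{\mu,\gamma y}$. By Schur's lemma again, $\alpha^*q_\mu$ is a multiple of $q_\lambda$. The factor is positive, since both forms are polarisations.

Fix a basis of each $U_\lambda$. We normalise $(\alpha,\beta)$ by the conditions $\alpha^*q_\mu=q_\lambda$ and $\det\beta\in\RR_{>0}$. These conditions are stable under composition, and they determine $t$ up to a root of unity of order dividing $\dim U_\lambda$. Let $r$ be a common multiple of the $\dim U_\lambda$. Then the maps $\alpha^{\otimes r}$ and $\beta^{\otimes r}$ define representations of $\Gamma$ on
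$$W=\bigoplus_\lambda W_\lambda^{\otimes r},\qquad U=\bigoplus_\lambda U_\lambda^{\otimes r}.$$
The first one, with the tensor filtrations and forms, is a polarised complex variation $\mathbb W$ on $Y^\circ$. For $\gamma\in\Gamma_0$ we can take $(\alpha,\beta)=(\gamma,1)$. So the second one is a local system $\mathbb U$ on $Y$.

$\bullet$ Define $\psi$ as the composition
$$H_\CC^{\otimes r}\to V^{\otimes r}\to\bigoplus_\lambda(W_\lambda\otimes U_\lambda)^{\otimes r}\subset W\otimes U.$$
It is $\Gamma$-equivariant. Property 1 follows from \eqref{filt}. If $v$ has components $v_\lambda$ in $V$, then $\psi(v^{\otimes r})=\sum v_\lambda^{\otimes r}$, which gives property 2. For property 3, replace $\gamma$ by a power which is unipotent on $V$ and fixes every $\lambda$. Then $\alpha$ has a single eigenvalue $t$, and $\beta$ has the single eigenvalue $t^{-1}$. Our normalisation gives $|t|=1$ and $t^{\dim U_\lambda}>0$, so $t^r=1$.
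\end{proof}

\section{Direct images and logarithmic tensors.}\label{direct}

A sum of dominated line bundles is dominated. A line bundle $A$ is dominated if a positive multiple of it is, or if $A'-A$ is pseudo-effective for some dominated $A'$. The trivial bundle is dominated.

\subsection{Flat bundles.}

Let $\mathbb U$ be a local system on $Y$ with quasi-unipotent monodromy around the components of $D$. We write $\overline\cU$ for its Deligne extension to $\bY$ whose residues have eigenvalues in $[0,1)$.

\begin{lemma}\label{flat} Any invertible subsheaf $A\subset\overline\cU$ is dominated.
\end{lemma}

\begin{proof} Let $\cU_{-1}=0$ and let $\cU_0$ be the saturation of $A$. Let $\cU_{j+1}$ be the saturation of the subsheaf generated by $\cU_j$ and its derivatives along $\Omega^\vee$. The sequence stops at a subsheaf $\cU'$ stable under the connection. Its residues have non-negative traces, so $-\det\cU'$ is numerically equivalent to an effective $\QQ$-divisor.

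Let $Q_j=\cU_j/\cU_{j-1}$ have rank $r_j$. Differentiating $j$ times gives a generically surjective $\cO$-linear map $A\otimes(\Omega^\vee)^{\otimes j}\to Q_j$. Dualising and taking the top exterior power, we embed $r_jA-\det Q_j$ in $\Omega^{\otimes jr_j}$. So $(\sum r_j)A-\det\cU'$ embeds in a tensor power of $\Omega$.
\end{proof}

\subsection{The cyclic cover.}\label{cover}

Call an open subset of $\bY$ \emph{big} if its complement is analytic of codimension at least $2$. By generic smoothness of the strata of $E$ over the components of $D$, the sheaf $f^*\Omega$ is a subbundle of $\Omega^1_{\bX}(\log E)$ over a big open set. There we denote by $\Omega^p_f$ the exterior powers of the quotient. The top one is $\bK_{X/Y}$.

Let $A\to(\cF_m^{\otimes l})^{\vee\vee}$ be non-zero. We make two reductions.

$\bullet$ The first is Viehweg's fibre product trick, in logarithmic form (cf.\ \cite{Pa}). Take the $ml$-fold fibre product of $(\bX,E)$ over $Y$, and resolve its closure in $\bX^{ml}$ without changing it over $Y$. We get a log-smooth fibration $f'$ with fibres in $\cC$. Over a big open set, the pull-backs by the projections give a map $\bigoplus\mathrm{pr}_i^*\Omega^1_f\to\Omega^1_{f'}$, which is an isomorphism over $Y$. Its determinant embeds $\cF_m^{\otimes ml}$ in the sheaf $\cF_m$ of $f'$, again over a big open set. We replace $f$ by $f'$ and put $B=\bK_{X/Y}-f^*A$. The $m$-th power of the given map is now a non-zero meromorphic section $s$ of $mB$, holomorphic over a big open set.

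$\bullet$ Suppose that $s$ does not vanish identically on some component $E_1$ of $E$ which dominates $\bY$. Then we replace $(\bX,E,s)$ by $(E_1,(E-E_1)|_{E_1},s|_{E_1})$. By adjunction the situation is unchanged, except that the fibres may become disconnected. After finitely many steps, $s$ vanishes on the horizontal part of $E$.

\medskip

Let $n\geq0$ be the relative dimension. Let $\pi:\overline Z\to\bX$ be a projective resolution of the cover obtained by taking the $m$-th root of $s$, and $\sigma$ the section of $\pi^*B$ with $\sigma^m=\pi^*s$. Choose a proper analytic subset $S\supset D$ of $\bY$ such that, over $Y^\circ=\bY\setminus S$, the section $s$ is holomorphic and the restriction $h:Z\to Y^\circ$ of $f\circ\pi$ is as in Theorem \ref{split}. Put $\mathbb H=R^nh_*\CC$, and let $\theta$ be the Higgs field of $\gr_F\cH$.

The pull-back of a logarithmic form has at most logarithmic poles at the general points of the inverse image of $E$, and $\sigma$ vanishes over the horizontal part of $E$. So over $Y^\circ$ the rule $\eta\mapsto\sigma\,\pi^*\eta$ sends $\Omega^p_{\bX}(\log E)(-B)$ to $\Omega^p_Z$. It respects the filtrations by the number of differentials coming from the base. On $Y$, put
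$$\cG^j=R^jf_*\big(\Omega_f^{n-j}(-B)\big).$$
These filtrations give connecting maps $\cG^j\to\cG^{j+1}\otimes\Omega^1_Y$ on all of $Y$. On $Y^\circ$ we obtain maps
\begin{equation}\label{compare}
\cG^j\to R^jh_*\Omega^{n-j}_{Z/Y^\circ}=\gr_F^{n-j}\cH,
\end{equation}
which intertwine the connecting maps with $\theta$. This is the construction of \cite{VZ1}, \cite{VZ2}. Since $\Omega^n_f(-B)=f^*A$, we have $A|_Y\subset\cG^0$, and \eqref{compare} gives a non-zero map $u:A\to F^n\cH$ on $Y^\circ$.

\subsection{Behaviour along the discriminant.}

We recall two facts from Steenbrink's theory (\cite{St}, \cite{PeS}, Chapter 11). Let $h':Z'\to\mathbb D$ be a proper semistable degeneration over a disc.

\smallskip

(S1) The monodromy is unipotent, and $R^nh'_*\Omega^\bullet_{Z'/\mathbb D}(\log Z'_0)$ is Deligne's canonical extension of the Gauss--Manin bundle.

(S2) If the components of $Z'_0$ are in class $\cC$, the spectral sequence with $E_1^{p,q}=R^qh'_*\Omega^p_{Z'/\mathbb D}(\log Z'_0)$ degenerates at $E_1$ near $0$.

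\smallskip

No K\"ahler hypothesis on $Z'$ is needed. Statement (S2) is often formulated for K\"ahler components. Its proof by mixed Hodge complexes uses only the Hodge decomposition of the components and of their intersections (cf.\ \cite{Fr}).

Let $P$ be a divisorial component of $S$. Take coordinates $(t,z)$ at a general point of $P$, with $P=\{t=0\}$. By semistable reduction and (S1), $\mathbb H$ has quasi-unipotent monodromy around $P$. For any local system with this property, we call a holomorphic section on $\{t\neq0\}$ \emph{moderate} if, after a base change $t=\tau^e$ making the monodromy unipotent, it extends to a section of the canonical extension.

Moderation is preserved by tensor products, by flat maps, and by differentiation along vector fields tangent to $P$. It amounts to the vanishing of some Laurent coefficients. So it can be tested on the discs $z=\mathrm{const}$, and it propagates along the smooth points of $S$ in $P$.

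\begin{lemma}\label{moderate} Trivialise $A$ near the chosen point of $P$. Let $j\geq0$, and let $\delta_1,\dots,\delta_j$ be local sections of $\Omega^\vee$. On each disc $z=\mathrm{const}$, the section $\theta_{\delta_1}\cdots\theta_{\delta_j}u$ of $\gr^{n-j}_F\cH$ has, after base change, a moderate lift to $F^{n-j}\cH$.
\end{lemma}

\begin{proof} After base change, the restriction of $h$ to the punctured disc has a semistable model $h':Z'\to\mathbb D$ which is projective over $\bX\times_{\bY}\mathbb D$. As in \S\ref{cover}, pull-back followed by multiplication by $\sigma$ produces no horizontal poles. Also, $\Omega$ pulls back into $\cO\cdot d\tau/\tau$. We thus have maps
\begin{equation}\label{limit}
\Omega^p_f(-B)|_{Z'}\to\Omega^p_{Z'/\mathbb D}(\log Z'_0).
\end{equation}
For $p=n$, this and (S1) show that $u$ is moderate.

If $P\subset D$, the $\delta_i$ are tangent to $P$, and $\nabla_{\delta_1}\cdots\nabla_{\delta_j}u$ is the required lift.

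If $P\not\subset D$, our point lies in $Y$. Then $\theta_{\delta_1}\cdots\theta_{\delta_j}u$ is the image under \eqref{compare} of a section of $\cG^j$ defined on a full neighbourhood of the point. By \eqref{limit}, its restriction to the punctured disc extends to a section of $R^jh'_*\Omega^{n-j}_{Z'/\mathbb D}(\log Z'_0)$. The components of $Z'_0$ are projective over a fibre of $f$ above $Y$, so they are in class $\cC$. By (S2), the section lifts to $R^nh'_*\Omega^{\geq n-j}_{Z'/\mathbb D}(\log Z'_0)$, and (S1) concludes.
\end{proof}

Note that (S2) was not used along $D$, where the fibres of $\bX$ are arbitrary.

\subsection{Proof of Theorem \ref{VZ}.}

Take $r,\mathbb W,\mathbb U,\psi$ from Theorem \ref{split}. We use three classical properties of the polarised variation $\mathbb W$ and of its tensor powers (\cite{Sch}, \cite{Zuo}; see \cite{Den} for complex variations).

\smallskip

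(H1) The Hodge filtration extends by subbundles of the canonical extension. In particular, moderation makes sense for sections of $\gr_F\cW$.

(H2) The Hodge norm of a moderate section is bounded by a power of $|\log|t||$.

(H3) If $w$ is a holomorphic section of $\gr_F\cW$ killed by the Higgs field, then $\log\|w\|$ is plurisubharmonic.

\medskip

$\bullet$ Give $\cU$ the trivial filtration. Then $\psi$ induces a map $\gr\psi$ from $(\gr_F\cH)^{\otimes r}$ to $\gr_F\cW\otimes\cU$, which commutes with the Higgs fields. On the target, the Higgs field acts on the first factor only. Since $F^{rn+1}\cW=0$, we have $\gr\psi(u^{\otimes r})\neq0$. Let $k$ be the largest integer such that $v=\theta^k\gr\psi(u^{\otimes r})$ is non-zero. Thus
$$v:rA\to\Omega^{\otimes k}\otimes\gr_F\cW\otimes\cU$$
is defined on $Y^\circ$ and killed by $\theta$. By Lemma \ref{moderate} and the Leibniz rule, its components in local frames of $A$ and $\Omega$ are moderate along every $P$.

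$\bullet$ We next make $v$ decomposable. Consider a non-zero tensor in a product $V_1\otimes V_2\otimes V_3$ of vector spaces, of rank $\rho$ as a map $V_1^\vee\to V_2\otimes V_3$. Its $\rho$-th exterior power is a non-zero product of an element of $V_1^{\otimes\rho}$ and an element of $V_2^{\otimes\rho}\otimes V_3^{\otimes\rho}$. A second operation of this kind separates the last two factors. We apply this to $v$, using the generic ranks. Only tensor powers and antisymmetrisations are involved. So we get a non-zero map
$$v':NrA\to\Omega^{\otimes Nk}\otimes\gr_F\cW^{\otimes N}\otimes\cU^{\otimes N},$$
which is decomposable at each point, moderate, and killed by $\theta$.

The lines spanned by its first and third factors are meromorphic on $Y^\circ$. By moderation they are meromorphic on a big open set, hence on $\bY$ by Levi's theorem. They define saturated invertible subsheaves
$$L_1\subset\Omega^{\otimes Nk},\qquad L_3\subset\overline{\cU^{\otimes N}}.$$
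Take one base change order $e$ valid for all $P$. A local generator of $L_3$ pulls back to $\tau^a\ell$, where $\ell$ is a section of the canonical extension which does not vanish identically on $\tau=0$. Its $e$-th tensor power is $t^a\ell^{\otimes e}$. After replacing $v'$ by $(v')^{\otimes e}$ and saturating again, we may therefore assume that $a=0$ along every $P$.

$\bullet$ Put $L_2=NrA-L_1-L_3$. Dividing $v'$ by local generators of $L_1$ and $L_3$ gives a non-zero map $w:L_2\to\gr_F\cW^{\otimes N}$. It is holomorphic on $Y^\circ$, moderate, and killed by $\theta$. In a local frame of $L_2$, the function $\log\|w\|$ is plurisubharmonic by (H3), and is at most $O(\log|\log|t||)$ by (H2). The maximum principle, applied to $\log\|w\|+\epsilon\log|t|$ with $\epsilon\to0$, shows that it is locally bounded above near $P$. It thus extends plurisubharmonically to a big open set, and then to $\bY$.

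Hence $-L_2$ is pseudo-effective, and $L_2$ is dominated. So is $L_1$ by definition, and $L_3$ by Lemma \ref{flat}. Therefore $A$ is dominated. \qed

\begin{proof}[Proof of Corollary \ref{three}] Suppose that the fibration is smooth outside $D=\{0,\infty\}$. After blowing up over $D$, it is log-smooth with $E=f^{-1}(D)$. Here $\Omega$ is trivial, so dominated line bundles have degree at most $0$. But $\bK_{X/Y}\geq K_{\bX}+\epsilon f^*D$ for small $\epsilon>0$, and $\kappa(\bX)\geq0$. So some $\cF_m$ contains a line bundle of positive degree, contrary to Theorem \ref{VZ}.
\end{proof}

\section{Geometry of the base and superadditivity.}\label{super}

\subsection{The theorem of Campana--P\u aun.}

\begin{theorem}\label{CPthm} Let $\bY$ be a compact K\"ahler manifold, $D$ a reduced snc divisor, and $L\subset\Omega^{\otimes k}$ an invertible subsheaf, $k\geq0$. Assume that $L+p\bK_Y$ is pseudo-effective for some $p>0$. Then $\bK_Y$ is pseudo-effective, and so is $c\bK_Y-L$ for some $c\geq0$.
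\end{theorem}

For projective $\bY$ this is \cite{CP}, Theorems 1.3 and 7.6. Their method was carried over to K\"ahler manifolds in \cite{Ou} and \cite{CaoP2}. We give the argument with a boundary. It uses three known facts.

\smallskip

(a) The pseudo-effective cone is dual to the cone of movable classes $\alpha$, generated by Gauduchon metrics. For the slopes $\mu_\alpha$, Harder--Narasimhan filtrations exist, and tensor products of semistable sheaves are semistable modulo torsion (see \cite{Ou}, \cite{CaoP2}).

(b) A foliation with $\mu_{\alpha,\min}>0$ is induced by a meromorphic fibration with rationally connected fibres (\cite{Ou}; \cite{CaoP2}, Corollary 1.5).

(c) Let $q:Y'\to T$ be a projective fibration of manifolds. Let $M$ be a $\QQ$-line bundle with a semipositive singular metric whose multiplier ideal is trivial, such that $K_{Y'}+M$ is big on the general fibre. Then the relative pluricanonical Bergman metric on $K_{Y'/T}+M$ has curvature at least $\Ram(q)$. Here $\Ram(q)=\sum(a_Q-1)Q$, where $Q$ runs over the prime divisors which map onto divisors, and $a_Q$ is the multiplicity of $q$ along $Q$. See \cite{BP}, \cite{CaoP1}, Theorem 2.3, and \cite{CaoP2}, \S3.

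\begin{proof}[Proof of Theorem \ref{CPthm}] We use induction on $\dim\bY$. It is enough to show that $\mu_{\alpha,\max}(\Omega^\vee)\leq0$ for every $\alpha$. Indeed, by (a), all quotients of tensor powers of $\Omega$ then have pseudo-effective determinant. This applies to $\Omega$ and to $\Omega^{\otimes k}/L$.

Suppose that the maximal destabilising subsheaf $\cG\subset\Omega^\vee$ has positive slope. If $\cG=\Omega^\vee$, then $L\cdot\alpha\leq0$ and $\bK_Y\cdot\alpha<0$, which is excluded. So its rank $d$ is less than $\dim\bY$. By comparison of slopes, $\cG$ is closed under the Lie bracket. Its saturation in the tangent bundle is a foliation to which (b) applies.

Choose a neat K\"ahler model $q:Y'\to T$ of the resulting fibration, with modification $\nu:Y'\to\bY$. Thus $q$-exceptional divisors are $\nu$-exceptional. We arrange that the union $D'$ of $\nu^{-1}(D)$ and of the exceptional divisors is snc, and let $D'_h$ be its horizontal part. The components of $D$ which are not invariant under the foliation are the horizontal ones, so
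$$-\det\cG=\nu_*\big(K_{Y'/T}+D'_h-\Ram(q)\big).$$
We get a contradiction by showing that the class in brackets is pseudo-effective.

Let $F$ be a fibre of $q$ over a point outside a suitable set of measure zero. The restriction of $\Omega^1_{Y'}(\log D')$ to $F$ is an extension of $\Omega^1_F(\log D'|_F)$ by a trivial bundle. So $\nu^*L|_F$ embeds in a tensor power of $\Omega^1_F(\log D'|_F)$. Since $K_{Y'}+D'\geq\nu^*\bK_Y$, the induction hypothesis applies, and $K_F+D'|_F$ is pseudo-effective.

As $F$ is rationally connected, the holomorphic $2$-forms of $Y'$ come from $T$. So there is a rational class $x=\omega+q^*\tau$, with $\omega$ K\"ahler and $\tau$ of type $(2,0)+(0,2)$. As in \cite{CH}, the rational class
$$x-\frac{q^*q_*(x^{d+1})}{(d+1)\int_Fx^d}$$
equals $\omega-q^*\beta$, with $\beta$ of type $(1,1)$. It is thus the class of a $q$-ample $\QQ$-line bundle $H$.

For rational $0<\epsilon\ll\delta$, apply (c) locally over $T$ to $M=(1-\epsilon)D'_h+\delta H$, twisting the metric of $H$ by a local potential of $\beta$. A twist by a function on $T$ changes the Bergman metric by the same factor, so the curvature currents glue. Hence $K_{Y'/T}+(1-\epsilon)D'_h-\Ram(q)+\delta\omega$ is pseudo-effective. Now let $\delta\to0$.
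\end{proof}

\subsection{The numerical form of the inequality.}

Let $f$ and $\Delta$ be as in Theorem \ref{main}. Put $\kappa=\kappa(\bX,K_{\bX}+\Delta)$, and let $\kappa_y$ be the Kodaira dimension of the restriction of $K_{\bX}+\Delta$ to a very general fibre.

\begin{proposition}\label{numerical} If $\kappa\geq0$, then $\bK_Y$ is pseudo-effective. Moreover there are $c>0$ and an effective line bundle $M$ on $\bY$ such that $\kappa(\bY,M)\geq\kappa-\kappa_y$ and $c\bK_Y-M$ is pseudo-effective.
\end{proposition}

\begin{proof} Choose $m$ such that $V=H^0(\bX,m(K_{\bX}+\Delta))$ defines a meromorphic map $\Phi$ with image of dimension $\kappa$. We have $V\subset H^0(\bX,m\bK_X)$. For general $y$, the closure $T_y$ of $\Phi(\bX_y)$ is the fibre over $y$ of the image of $(f,\Phi)$. It is therefore cut out by forms of a fixed degree $j$. Let $\mathcal I$, of rank $\rho\geq1$, be the image of
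$$\operatorname{Sym}^jV\otimes\cO_{\bY}\to\cF_{jm}(jm\bK_Y),$$
and put $M=\det\mathcal I$.

At a general point $y$, the kernel of this map consists of the forms of degree $j$ which vanish on $T_y$. So the associated map to a Grassmannian determines $T_y$. The $T_y$ have dimension at most $\kappa_y$, and they sweep out the image of $\Phi$. The Grassmannian map thus has rank at least $\kappa-\kappa_y$. Its Pl\"ucker coordinates are sections of $M$. Hence $M$ is effective and $\kappa(\bY,M)\geq\kappa-\kappa_y$.

The line bundle $M-\rho jm\bK_Y$ embeds in $(\cF_{jm}^{\otimes\rho})^{\vee\vee}$. By Theorem \ref{VZ}, there are $L\subset\Omega^{\otimes k}$ and $N,p>0$ such that $L+p\bK_Y-NM$ is pseudo-effective. Then $L+p\bK_Y$ is pseudo-effective too, and Theorem \ref{CPthm} gives both claims.
\end{proof}

\subsection{Abundance on the base.}

The next result is \cite{O3}, Theorem 2.13 and Proposition 2.7, whose subadditivity hypothesis is supplied by \cite{O1}. We quote it in the form given in \cite{LR}, Assumption 1.2.

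\begin{theorem}\label{abundance} Let $\bY$ be compact K\"ahler and $D$ reduced snc, with $\bK_Y$ pseudo-effective. There is a K\"ahler modification $\mu:Y'\to\bY$ such that $\mu^*\bK_Y\sim_\QQ P+R$, where $P$ is semi-ample and $R$ is the negative part of the divisorial Zariski decomposition.
\end{theorem}

In particular, every positive current in the class of $\mu^*\bK_Y$ is at least $R$.

\begin{proof}[Proof of Theorem \ref{main}, part 1] We may assume that $\kappa\geq0$. With $M$ as in Proposition \ref{numerical}, we must show that $\kappa(\bY,M)\leq\bk(Y)$. Let $M'$ be the mobile part of any system $|a\mu^*M|$, $a\geq1$, and let $\Theta$ be a positive current in the class $ac\,\mu^*\bK_Y-M'$. A general member of $|M'|$ has no component in common with $R$, and its sum with $\Theta$ is at least $acR$. So $\Theta\geq acR$, and $acP-M'$ is pseudo-effective.

On almost every fibre of the fibration defined by $P$, the bundle $M'$ is thus effective and $-M'$ is pseudo-effective, so $M'$ is trivial there. The map defined by $|M'|$ contracts these fibres. Hence $\kappa(\bY,M)\leq\kappa(Y',P)\leq\bk(Y)$.
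\end{proof}

\subsection{Examples and the remaining case.}

Let $\mathcal T\to\PP^1$ be the twistor space of a two-dimensional torus (\cite{At}). It is the quotient of the total space of $\cO(1)^{\oplus2}$ by a lattice of sections. Its fibres are tori, and its relative canonical bundle is the pull-back of $\cO(-2)$.

\begin{example}\label{ex1} This example is classical. Let $X$ be the pull-back of $\mathcal T$ by the hyperelliptic map of a curve $Y$ of genus $3$. Then $K_X$ is trivial, so $\kappa(X)=0$, while $\kappa(X_y)+\kappa(Y)=1$. Thus `Moishezon' cannot be replaced by `K\"ahler' in part 2 of Theorem \ref{main}.
\end{example}

\begin{example}\label{ex2} Let $S\to C$ be a Kodaira fibration with fibre $F$. The divisor $K_{S/C}$ is big. After an \'etale base change of large degree, $K_{S/C}-4F$ is big. Let $Y$ be the pull-back of $\mathcal T$ by a map $C\to\PP^1$ of degree $g(C)+1$. Then $K_Y$ is the pull-back of a divisor of degree $-4$ on $C$, so $\kappa(Y)=-\infty$. The map $X=S\times_CY\to Y$ is a smooth projective family of curves, and $K_X$ is the pull-back of a big divisor on $S$. So $\kappa(X)=2$. Thus the hypothesis on the base cannot be dropped.
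\end{example}

\begin{question}\label{question} Does part 1 of Theorem \ref{main} hold for arbitrary compact fibres?
\end{question}

\begin{remark} The answer is yes if $E=f^{-1}(D)$ and the general fibre has torsion canonical bundle. In this case the section $s$ of \S\ref{cover} is, locally over $Y$, the product of a nowhere vanishing section and of a function on $Y$. So the local monodromies of $\mathbb H$ along $S\cap Y$ are deck transformations of the cyclic cover. The class of $u$ is non-zero, as $\int u\wedge\overline u\neq0$, and it lies in an eigenspace of the deck group. The $m$-th tensor power of this eigenspace extends to a local system $\mathbb U$ on $Y$. The moderation of $u$ used only (S1), so $u^{\otimes m}$ embeds $mA$ in $\overline\cU$. Lemma \ref{flat} now gives Theorem \ref{VZ}, and the rest of the proof is unchanged.
\end{remark}

\section{The Moishezon case.}\label{moish}

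For part 2 of Theorem \ref{main}, it remains to show that $\bk(X)\geq\kappa(X_y)+\bk(Y)$. We follow OpenAI's proof of subadditivity for projective manifolds, as described in \cite{FX}, with the canonical bundle formula of \cite{FM}. Our only task is to check that the projectivity of $\bX$ is not needed. We use two results about projective manifolds. The first is a special case of orbifold subadditivity.

\begin{theorem}[\cite{O1}]\label{subadd} Let $p:T\to\bY$ be a fibration of projective manifolds. Let $\Delta$ be an snc $\QQ$-divisor on $T$ with coefficients in $[0,1]$, equal to $1$ along $p^{-1}(D)$. Then $\kappa(T,K_T+\Delta)\geq\kappa(T_y,K_{T_y}+\Delta|_{T_y})+\bk(Y)$.
\end{theorem}

\begin{theorem}[OpenAI; see \cite{FX}, Theorem 1.2]\label{hodgeline} Consider a polarised integral variation of Hodge structure on the complement of an snc divisor in a projective manifold $T$. Assume that its highest Hodge bundle has rank one, and let $M$ be its parabolic extension. After a modification of $T$, there are a fibration $q:T\to S$ onto a projective manifold and a nef $\QQ$-divisor $L$ on $S$ such that $M\sim_\QQ q^*L$. Either $S$ is a point, or $K_S+aL$ is big for all large $a$.
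\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, part 2] We may assume that $\kappa(X_y)\geq0$ and $\bk(Y)\geq0$.

$\bullet$ \emph{The Hodge line.} Let $X'\xrightarrow{g}T\xrightarrow{p}\bY$ be the relative Iitaka fibration, where $X'$ is a smooth modification of $\bX$. It is obtained from a map to $\PP(f_*\cO(mK_{\bX}))$, so we can take $T$ smooth and projective. We have $\dim T_y=\kappa(X_y)$. By flattening, we may assume that every $g$-exceptional divisor is exceptional over $\bX$. This remains true after further modifications of $T$ and $X'$.

The very general fibre of $g$ is Moishezon, of Kodaira dimension $0$. Let $d$ be its dimension and $b$ the least positive integer for which its $b$-th plurigenus is non-zero. Let $s$ be a non-zero rational section of the rank one sheaf $g_*\cO(bK_{X'/T})$. Taking the $b$-th root of $s$ and resolving, we get a smooth family of Moishezon manifolds over a Zariski open set $T^\circ$. As in \cite{FM}, \S2, its very general fibre is connected and has Kodaira dimension $0$, so $H^{d,0}$ is spanned by $u=s^{1/b}$.

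On a very general fibre, take the smallest rational sub-Hodge structure of $H^d$ which contains $H^{d,0}$. There are only countably many rational subspaces, so it is the fibre of a subvariation. It lies in the primitive cohomology of a projective modification of the fibre. So it is polarised by the intersection form, which is flat. Theorem \ref{hodgeline} therefore applies.

After shrinking $T^\circ$ and modifying $T$ and $X'$, we may assume the following. The Hodge line satisfies $M\sim_\QQ q^*L$. The divisor $\Sigma=T\setminus T^\circ$ is snc and contains $p^{-1}(D)$. The union of $g^{-1}(\Sigma)$ and of the divisor of $s$ is snc. Over $T^\circ$, the map $g$ is smooth, and $s$ is holomorphic and vanishes identically on no fibre.

$\bullet$ \emph{The canonical bundle formula.} Let $P=\{t=0\}$ be a component of $\Sigma$. For each prime divisor $Q$ of $X'$ which maps onto $P$, let $a_Q$ be its multiplicity in $g^*P$, and let $b\nu_Q$ be the order along $Q$ of the section $s$ of $bK_{X'/T}$. The divisor of $u$ in $M$ is $\sum\mu_PP$, where $\|u\|$ behaves like $|t|^{\mu_P}$ up to powers of $|\log|t||$. By Fubini's theorem, the integral of $|t|^{-2c}\|u\|^2$ near a general point of $P$ can be computed on $X'$. Comparing the two thresholds of convergence in $c$, we get
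$$\mu_P+1=\min_Q\frac{\nu_Q+1}{a_Q}.$$
Put $h_P=\mu_P+1$ if $P\subset p^{-1}(D)$, and $h_P=\min_Q\nu_Q/a_Q$ otherwise. Then $B=\sum(h_P-\mu_P)P$ has coefficients in $[0,1]$, equal to $1$ along $p^{-1}(D)$. Put
$$H=K_T+\sum h_PP\sim_\QQ K_T+B+q^*L.$$

For divisible $k$, the map $\eta\mapsto s^k\,g^*\eta$ sends the sections of $kbH$ to meromorphic sections of $kb\bK_X$. By the choice of the $h_P$, these have no poles in codimension one on $\bX$. Hence $\bk(X)\geq\kappa(T,H)$. Conversely, every $kb$-canonical form on a very general $X'_y$ is of the form $s^kg^*\eta$ with $\eta$ meromorphic on $T_y$, and its regularity forces $\eta$ to be a section of $kbH|_{T_y}$. So $H|_{T_y}$ is big.

$\bullet$ \emph{Conclusion.} If $S$ is a point, Theorem \ref{subadd} applies to $H$ directly. Otherwise, choose a rational $c\in(0,1)$ such that $K_T+B+cq^*L$ is still big on $T_y$. Choose a rational $a>1$ and an ample $\QQ$-divisor $A$ on $S$ such that $K_S+aL-A$ is big. Put $\epsilon=(1-c)/(a-1)$ and
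$$H_1=K_T+B+q^*(cL+\epsilon A),\qquad H_2=K_T+B+q^*(aL-A).$$
Then $H_1+\epsilon H_2\sim_\QQ(1+\epsilon)H$.

As $cL+\epsilon A$ is ample, its pull-back is represented by a general $\QQ$-divisor which can be added to $B$. Theorem \ref{subadd} gives $\kappa(T,H_1)\geq\kappa(X_y)+\bk(Y)\geq0$. In particular, $K_T+B$ has non-negative Kodaira dimension on the general fibre of $q$. Now $H_2$ is the sum of $K_{T/S}+B$ and of the pull-back of a big divisor. Weak positivity (\cite{Ca04}, Theorem 4.13; \cite{Fu}, Theorem 1.1), applied on a neat model of $q$, gives $\kappa(T,H_2)\geq0$. Therefore
$$\bk(X)\geq\kappa(T,H)\geq\kappa(T,H_1)\geq\kappa(X_y)+\bk(Y).$$
Part 1 gives the opposite inequality.
\end{proof}

\begin{thebibliography}{CaoP2}

\bibitem[At]{At} M. F. Atiyah, Some examples of complex manifolds. Bonner Math. Schriften 6 (1958).

\bibitem[BP]{BP} B. Berndtsson, M. P\u aun, Bergman kernels and the pseudoeffectivity of relative canonical bundles. Duke Math. J. 145 (2008).

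\bibitem[Ca04]{Ca04} F. Campana, Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004).

\bibitem[Ca22]{Ca22} F. Campana, Kodaira additivity, birational isotriviality and specialness. arXiv:2207.05412.

\bibitem[CP]{CP} F. Campana, M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES 129 (2019).

\bibitem[CaoP1]{CaoP1} J. Cao, M. P\u aun, Kodaira dimension of algebraic fiber spaces over abelian varieties. Invent. Math. 207 (2017).

\bibitem[CaoP2]{CaoP2} J. Cao, M. P\u aun, Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context. arXiv:2502.02183.

\bibitem[CH]{CH} B. Claudon, A. H\"oring, Projectivity criteria for K\"ahler morphisms. Preprint (2024).

\bibitem[De1]{De1} P. Deligne, Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques. Proc. Sympos. Pure Math. 33, part 2 (1979).

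\bibitem[De2]{De2} P. Deligne, Un th\'eor\`eme de finitude pour la monodromie. Progr. Math. 67 (1987).

\bibitem[Den]{Den} Y. Deng, On the nilpotent orbit theorem of complex variations of Hodge structure. Forum Math. Sigma 11 (2023).

\bibitem[Fr]{Fr} R. Friedman, The $\partial\bar\partial$-lemma for general Clemens manifolds. arXiv:1708.00828.

\bibitem[FX]{FX} J. Fu, Y. Xiao, Positivity of Hodge line bundles and an analytic proof of Iitaka subadditivity. arXiv:2612.28601.

\bibitem[Fuj]{Fuj} A. Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces. Publ. RIMS 14 (1978).

\bibitem[Fu]{Fu} O. Fujino, Notes on the weak positivity theorems. Adv. Stud. Pure Math. 74 (2017).

\bibitem[FM]{FM} O. Fujino, S. Mori, A canonical bundle formula. J. Differential Geom. 56 (2000).

\bibitem[LR]{LR} Y. Li, S. Rao, Invariance of plurigenera under the good Zariski decomposition assumption. arXiv:2611.36175.

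\bibitem[O1]{O1} OpenAI, Orbifold and logarithmic Iitaka subadditivity. Preprint, github.com/openai/math (September 2026).

\bibitem[O2]{O2} OpenAI, The reverse logarithmic Kodaira inequality and additivity. Preprint, github.com/openai/math (September 2026).

\bibitem[O3]{O3} OpenAI, Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity. Preprint, github.com/openai/math (October 2026).

\bibitem[Ou]{Ou} W. Ou, A characterization of uniruled compact K\"ahler manifolds. arXiv:2501.18088.

\bibitem[Pa]{Pa} S. G. Park, Logarithmic base change theorem and smooth descent of positivity of log canonical divisor. Algebra Number Theory 20 (2026).

\bibitem[PeS]{PeS} C. Peters, J. Steenbrink, Mixed Hodge structures. Springer (2008).

\bibitem[Po]{Po} M. Popa, Conjectures on the Kodaira dimension. arXiv:2111.10900.

\bibitem[PS]{PS} M. Popa, C. Schnell, On the behavior of Kodaira dimension under smooth morphisms. Preprint (2022).

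\bibitem[Sch]{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping. Invent. Math. 22 (1973).

\bibitem[St]{St} J. Steenbrink, Limits of Hodge structures. Invent. Math. 31 (1976).

\bibitem[Var]{Var} J. Varouchas, K\"ahler spaces and proper open morphisms. Math. Ann. 283 (1989).

\bibitem[VZ1]{VZ1} E. Viehweg, K. Zuo, On the isotriviality of families of projective manifolds over curves. J. Algebraic Geom. 10 (2001).

\bibitem[VZ2]{VZ2} E. Viehweg, K. Zuo, Base spaces of non-isotrivial families of smooth minimal models. In: Complex geometry (G\"ottingen, 2000), Springer (2002).

\bibitem[Zuo]{Zuo} K. Zuo, On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications. Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
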